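\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\G{{\mathcal G}}
\def\vol{{\rm vol}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{A direct proof of the two radius theorems\\ for non-compact harmonic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Harmonic spaces are the complete Riemannian manifolds whose volume density, in normal coordinates about any point, is a function of the radius alone. The compact simply connected ones are symmetric (Szab\'o \cite{Sz-90}). The non-compact ones include the Euclidean spaces, the rank one symmetric spaces of non-compact type, and the non-symmetric examples of Damek and Ricci \cite{DR-92}.

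On such a space, harmonic functions have the mean value property \cite{Wi-50}. Delsarte discovered that in Euclidean space the mean value property for two suitable radii already forces harmonicity \cite{De-58,DL-59}. Similarly, a function is determined by its integrals over all spheres, or all balls, of two suitable radii. For this see Zalcman \cite{Za-72} in the Euclidean case and Berenstein and Zalcman \cite{BZ-80} in rank one symmetric spaces; for local versions see \cite{Fl-65,BG-86,Vo-07}. Peyerimhoff and Samiou established these two radius theorems for Damek-Ricci spaces in \cite{PS-10}, and for all non-compact simply connected harmonic spaces in \cite[Theorems 4.2 and 4.3]{PS-12}. They show, by means of the wave and Klein-Gordon equations and Weyl's law, that the Abel transform is an isomorphism of convolution algebras of distributions. They then invoke Schwartz's spectral synthesis theorem \cite{Schw-47} on the real line.

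We give a short proof of the theorems of \cite{PS-12} (Theorems \ref{thm:vanish} and \ref{thm:mean} below) which uses none of these tools. Spheres, balls and the mean value property are covered by one argument. Let $u(r)$ be the mean of the given function over the sphere of radius $r$ about a fixed point, and let $L$ be the radial part of the Laplacian. We solve $(L-z)v=u$ on $[0,r_1]$, with the first integral condition as side condition on $v$. The second integral condition shows that the solution has no poles at $z\neq0$, and the maximum principle bounds it by $\sup|u|/\RE z$ for $\RE z>0$. A Liouville type theorem then forces $u$ to be constant.

The scheme of continuing a resolvent across the spectrum and applying the Phragm\'en-Lindel\"of principle is classical. It is the method of the Carleman transform (see \cite{Ka-59} for mean periodic functions) and of Keldysh's completeness theorem \cite{Ke-71}. Ben Natan, Benyamini, Hedenmalm and Weit \cite{BBHW-95} used it in the hyperbolic plane to obtain mean value and two circle theorems under growth assumptions. The non-local boundary condition $v(r_1)=v(0)$ is of the kind studied by Feller \cite{Fe-54}, for which resolvent bounds of the above form are familiar. From \cite[Section 2]{PS-12} we borrow two elementary devices, the Volterra series for radial eigenfunctions and the testing of identities on Dirichlet eigenfunctions, and we prove both here. Our contribution is to run the resolvent scheme on the compact interval $[0,r_1]$. There it needs no growth assumption, no transform, and no information on the location or multiplicity of the non-zero eigenvalues.

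Section 2 introduces spherical means and derives the identity which links the two radii. Section 3 contains the maximum principle and the Liouville type theorem. The two radius theorems are stated and proved in Section 4.

\section{Radial eigenfunctions and spherical means}

Throughout, $X$ is a complete, simply connected, non-compact harmonic space of dimension $n+1$, and functions are complex valued. We write $B_r(x)$ and $S_r(x)$ for closed balls and spheres. Only the following standard facts about $X$ are needed (see \cite[Ch.~6]{Be-78}). Each map $\exp_x$ is a diffeomorphism, and the volume density in polar coordinates depends neither on the direction nor on the centre. Thus $\theta(r):=\vol(S_r(x))$ is independent of $x$, it is smooth and positive for $r>0$, and $\theta(r)/r^n$ has a positive limit at $0$.

For continuous $f$, the {\em spherical means} about $x$ are
$$ m_xf(r):=\frac{1}{\theta(r)}\int_{S_r(x)}f, \qquad m_xf(0):=f(x). $$
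Since $m_xf(r)$ is the average of $f(\exp_x r\xi)$ over unit vectors $\xi$, it is continuous in $(x,r)$.

Let $\|\cdot\|$ denote the supremum norm. For $u\in C[0,R]$ we put
$$ Ju(r):=\int_0^r\frac{1}{\theta(t)}\int_0^t\theta(s)u(s)\,ds\,dt. $$
There is a constant $c=c(R)$ with $\theta(s)\le c\,\theta(t)$ for $0<s\le t\le R$. Hence $w=Ju$ is $C^1$ on $[0,R]$ and $C^2$ on $(0,R]$, and
\begin{equation}\label{eq:J}
(\theta w')'=\theta u,\qquad w(0)=w'(0)=0.
\end{equation}
In particular, $J$ is injective.

\begin{lem}\label{lem:volterra}
For $u\in C[0,R]$ and $z\in\CC$, the equation $w=J(u+zw)$ has exactly one solution in $C[0,R]$, namely
$$ K_zu:=\sum_{k=0}^\infty z^kJ^{k+1}u. $$
It is an entire function of $z$, and $\|K_zu\|\le Ce^{C\sqrt{|z|}}\|u\|$ with $C=C(R)$.
\end{lem}

\begin{proof}
By induction, $|J^ku(r)|\le\|u\|\,(cr^2)^k/(2k)!$. This gives the convergence of the series and the bound. The difference $w$ of two solutions satisfies $w=z^kJ^kw$ for all $k$, so it vanishes.
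\end{proof}

Consequently, $\phi_z:=1+zK_z1$ is the only continuous solution of $\phi_z=1+zJ\phi_z$. It satisfies $(\theta\phi_z')'=z\theta\phi_z$ and $\phi_z(0)=1$. For $\zeta\in\CC$, the difference $w=\phi_\zeta-\phi_z$ solves $w=J((\zeta-z)\phi_\zeta+zw)$, so that
\begin{equation}\label{eq:res}
\phi_\zeta-\phi_z=(\zeta-z)K_z\phi_\zeta.
\end{equation}

\begin{lem}\label{lem:mean}
If $h$ is smooth near $B_R(x)$, then on $[0,R]$
\begin{equation}\label{eq:green}
m_xh=h(x)+J(m_x\Delta h).
\end{equation}
In particular, $\Delta h=\zeta h$ implies $m_xh=h(x)\phi_\zeta$.
\end{lem}

\begin{proof}
The divergence theorem gives
$$ \theta(r)(m_xh)'(r)=\int_{S_r(x)}\partial_rh=\int_{B_r(x)}\Delta h=\int_0^r\theta(s)\,m_x\Delta h(s)\,ds, $$
and \eqref{eq:green} follows by integration. The last claim follows from the uniqueness in Lemma \ref{lem:volterra}.
\end{proof}

\begin{lem}\label{lem:dense}
Let $B=B_R(x)$. The smooth functions $h$ which satisfy $\Delta h=\zeta h$ near $B$, for some $\zeta\in\CC$, span a dense subspace of $C(B)$.
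\end{lem}

\begin{proof}
It suffices to approximate a smooth function $g$ supported in the interior of $B'=B_{R+1}(x)$. Let $g_i$ be the partial sums of its expansion in Dirichlet eigenfunctions of $B'$. By Green's formula, the $\Delta^kg_i$ are the partial sums for $\Delta^kg$, so $\Delta^kg_i\to\Delta^kg$ in $L^2(B')$ for every $k\ge0$. The standard interior estimate
$$ \sup_B|\psi|\le C\left(\|\psi\|_{L^2(B')}+\|\Delta^{n+1}\psi\|_{L^2(B')}\right), $$
applied to $\psi=g-g_i$, shows that $g_i\to g$ uniformly on $B$.
\end{proof}

We can now link the two radii.

\begin{prop}\label{prop:link}
For $j=1,2$, let $\ell_j$ be a bounded linear functional on $C[0,r_j]$, and put $F_j(z):=\ell_j(\phi_z)$. Let $f\in C(X)$ satisfy $\ell_1(m_yf)=\ell_2(m_yf)=0$ for all $y\in X$. Then, for all $x\in X$ and $z\in\CC$,
$$ F_2(z)\,\ell_1(K_zm_xf)=F_1(z)\,\ell_2(K_zm_xf). $$
\end{prop}

\begin{proof}
Fix $x$ and $z$, and define
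$$ A_jh(y):=\ell_j(m_yh)-F_j(z)h(y),\qquad N_jh(y):=\ell_j(K_zm_yh). $$
These values depend only on the restriction of $h$ to $B_{r_j}(y)$. We claim that
\begin{equation}\label{eq:comm}
N_1A_2h(x)=N_2A_1h(x)\qquad\text{for all } h\in C(B_{r_1+r_2}(x)).
\end{equation}
Both sides are bounded linear functionals of $h$, so by Lemma \ref{lem:dense} we may assume that $\Delta h=\zeta h$. Put $c_j=\ell_j(K_z\phi_\zeta)$. Lemma \ref{lem:mean} and \eqref{eq:res} give $N_jh=c_jh$ and $A_jh=(\zeta-z)c_jh$. Hence both sides of \eqref{eq:comm} equal $(\zeta-z)c_1c_2h(x)$, and the claim is proved. Now take $h=f$ and use $A_jf=-F_j(z)f$.
\end{proof}

\section{A maximum principle and a Liouville type theorem}

The first lemma treats the three boundary conditions which will arise from spheres, balls and the mean value property, respectively.

\begin{lem}\label{lem:max}
Let $\RE z>0$, and let $u,v\in C[0,a]$ satisfy $v=v(0)+J(u+zv)$. Assume that
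$$ v(a)=0,\qquad\text{or}\qquad v'(a)=0,\qquad\text{or}\qquad v(a)=v(0). $$
Then $\|v\|\le\|u\|/\RE z$.
\end{lem}

\begin{proof}
Let $p=|v|^2$. We have $p'(0)=0$, and either $p'(a)=0$ or $p(a)=p(0)$. So $p$ attains its maximum at a point $t\in[0,a]$ with $p'(t)=0$. By \eqref{eq:J}, we have on $(0,a]$
$$ (\theta p')'=2\theta\left(|v'|^2+\RE\big(\bar v(u+zv)\big)\right)\ge2\theta|v|\big(|v|\RE z-\|u\|\big). $$
Suppose that $|v(t)|>\|u\|/\RE z$. Then $\theta p'$ is strictly increasing near $t$ and vanishes at $t$. This makes $t$ a strict local minimum of $p$ in $[0,a]$, a contradiction.
\end{proof}

Let $\G$ be the algebra of entire functions $F$ with $|F(z)|\le Ce^{C\sqrt{|z|}}$ for some $C$. The next lemma combines two textbook facts, whose short proofs we include.

\begin{lem}\label{lem:liouville}
Let $E$ be an entire function such that $FE\in\G$ for some non-zero $F\in\G$. If $|E(z)|\le M/\RE z$ for $\RE z>0$, then $E=0$.
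\end{lem}

\begin{proof}
Away from the zeros of $F$ we have
$$ \log^+|E|=\log\max(|F|,|FE|)-\log|F|. $$
By Jensen's formula, the mean of $\log|F|$ over the circle $|z|=\rho$ is bounded below for $\rho\ge1$. So the mean of $\log^+|E|$ over this circle is $O(\sqrt\rho)$ as $\rho\to\infty$. The function $\log^+|E|$ is subharmonic and non-negative. By Poisson's formula, its value at $z$ is at most three times its mean over the circle of radius $2|z|$ about $0$. Hence $E\in\G$.

In the half plane $\RE z\le1$ we have $\RE(2-z)^{3/4}\ge\cos(3\pi/8)\,|2-z|^{3/4}$. For $\epsilon>0$, the function $E(z)\exp(-\epsilon(2-z)^{3/4})$ therefore tends to $0$ at infinity in this half plane. It is bounded by $M$ on the line $\RE z=1$, and hence on the whole half plane. Letting $\epsilon\to0$, we find $|E|\le M$ on $\CC$. So $E$ is constant, and $z\to+\infty$ shows that the constant is $0$.
\end{proof}

\section{Two radius theorems}

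The three integral conditions correspond to the following functionals on $C[0,r]$:
$$ \sigma_r(u):=u(r),\qquad\beta_r(u):=\int_0^r\theta(s)u(s)\,ds,\qquad\mu_r(u):=u(r)-u(0). $$
Since $\phi_z=1+zJ1+O(z^2)$, we have at $z=0$
\begin{equation}\label{eq:origin}
\sigma_r(\phi_0)>0,\qquad\beta_r(\phi_0)>0,\qquad\frac{d}{dz}\Big|_{z=0}\mu_r(\phi_z)=J1(r)>0.
\end{equation}
We first show, as in \cite[Proposition 4.1]{PS-12}, that the hypotheses on the radii in the theorems below hold generically.

\begin{prop}\label{prop:generic}
Let $\ell$ stand for $\sigma$, $\beta$ or $\mu$, and let $r_1>0$. For all but countably many $r_2>0$, the equations $\ell_{r_1}(\phi_z)=\ell_{r_2}(\phi_z)=0$ have no solution $z\neq0$.
\end{prop}

\begin{proof}
By \eqref{eq:origin}, the entire function $z\mapsto\ell_{r_1}(\phi_z)$ is not identically zero, so it has at most countably many zeros. Fix one with $z\ne0$. As $z\beta_r(\phi_z)=\theta(r)\phi_z'(r)$, the radii $r$ with $\ell_r(\phi_z)=0$ are the zeros of $\phi_z$, of $\phi_z'$, or of $\phi_z-1$. Suppose that they accumulate at some $t>0$. Then $\phi_z'(t)=\phi_z''(t)=0$, and $(\theta\phi_z')'=z\theta\phi_z$ gives first $\phi_z(t)=0$ and then $\phi_z\equiv0$. This contradicts $\phi_z(0)=1$. So these radii form an at most countable set.
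\end{proof}

Both theorems will follow from the next result.

\begin{prop}\label{prop:key}
Let $\ell_1$ be one of $\sigma_{r_1}$, $\beta_{r_1}$, $\mu_{r_1}$, and let $\ell_2$ be any bounded linear functional on $C[0,r_2]$. Assume that the functions $F_j(z)=\ell_j(\phi_z)$, $j=1,2$, have no common zero in $\CC\setminus\{0\}$. If $f\in C(X)$ satisfies $\ell_1(m_yf)=\ell_2(m_yf)=0$ for all $y\in X$, then
$$ m_xf(r)=f(x)\qquad\text{for all $x\in X$ and $0\le r\le r_1$.} $$
\end{prop}

\begin{proof}
Fix $x$ and let $u=m_xf$. By Proposition \ref{prop:link}, the quotients $\ell_j(K_zu)/F_j(z)$, $j=1,2$, agree where both are defined, and at every $z\neq0$ at least one of them is defined. Together they give a holomorphic function $Q$ on $\CC\setminus\{0\}$ with
$$ F_1(z)Q(z)=\ell_1(K_zu). $$
By \eqref{eq:origin}, $Q$ has at most a simple pole at $0$.

For $z\ne0$, consider $v_z:=K_zu-Q(z)\phi_z$ on $[0,r_1]$. Then
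\begin{equation}\label{eq:v}
v_z=v_z(0)+J(u+zv_z),\qquad\ell_1(v_z)=0.
\end{equation}
For $\ell_1=\sigma_{r_1}$ we get $v_z(r_1)=0$, and for $\ell_1=\mu_{r_1}$ we get $v_z(r_1)=v_z(0)$. For $\ell_1=\beta_{r_1}$ we get $\theta(r_1)v_z'(r_1)=\ell_1(u)+z\ell_1(v_z)=0$. In each case Lemma \ref{lem:max} yields
$$ \|v_z\|\le\|u\|/\RE z\qquad\text{for }\RE z>0, $$
where the norms are taken over $[0,r_1]$.

Now fix $r\in[0,r_1]$ and put
$$ E(z):=v_z(r)-v_z(0)=K_zu(r)-Q(z)\big(\phi_z(r)-1\big). $$
Since $\phi_0(r)=1$, the function $E$ extends to an entire function. By Lemma \ref{lem:volterra}, both $F_1$ and
$$ F_1(z)E(z)=F_1(z)\,K_zu(r)-\ell_1(K_zu)\big(\phi_z(r)-1\big) $$
belong to $\G$. Moreover, $F_1\not\equiv0$, and $|E(z)|\le2\|u\|/\RE z$ for $\RE z>0$. Lemma \ref{lem:liouville} gives $E=0$.

Thus $v_z$ is constant on $[0,r_1]$. By \eqref{eq:v} and the injectivity of $J$, so is $u=-zv_z$.
\end{proof}

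We state the theorems in the parametrisation of \cite{PS-12}. Let $H\ge0$ be the mean curvature of the horospheres of $X$. For $\lambda\in\CC$, put
$$ \varphi_\lambda:=\phi_z\quad\text{with}\quad z=-\Big(\lambda^2+\frac{H^2}{4}\Big),\qquad\qquad\Phi_\lambda(r):=\int_0^r\theta(s)\varphi_\lambda(s)\,ds. $$
By Lemma \ref{lem:mean}, $\varphi_\lambda$ is the normalised radial eigenfunction used there. The map $\lambda\mapsto z$ is onto $\CC$, and $z=0$ exactly for $\lambda=\pm iH/2$.

\begin{thm}\label{thm:vanish}
Let $r_1,r_2>0$ and $f\in C(X)$.
\begin{enumerate}
\item Assume that no $\lambda\in\CC$ satisfies $\varphi_\lambda(r_1)=\varphi_\lambda(r_2)=0$. If $\int_{S_{r_j}(x)}f=0$ for $j=1,2$ and all $x\in X$, then $f=0$.
\item Assume that no $\lambda\in\CC$ satisfies $\Phi_\lambda(r_1)=\Phi_\lambda(r_2)=0$. If $\int_{B_{r_j}(x)}f=0$ for $j=1,2$ and all $x\in X$, then $f=0$.
\end{enumerate}
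\end{thm}

\begin{proof}
Apply Proposition \ref{prop:key} with $\ell_j=\sigma_{r_j}$ in the first case and $\ell_j=\beta_{r_j}$ in the second. We obtain $0=\ell_1(m_xf)=f(x)\ell_1(1)$ for every $x$, and $\ell_1(1)>0$.
\end{proof}

In \cite{PS-12} the next theorem is stated for smooth functions. Continuity is enough.

\begin{thm}\label{thm:mean}
Let $r_1,r_2>0$, and assume that no $\lambda\in\CC\setminus\{\pm iH/2\}$ satisfies $\varphi_\lambda(r_1)=\varphi_\lambda(r_2)=1$. A function $f\in C(X)$ is smooth and harmonic if and only if
$$ \frac{1}{\vol(S_{r_j}(x))}\int_{S_{r_j}(x)}f=f(x)\qquad\text{for $j=1,2$ and all $x\in X$.} $$
\end{thm}

\begin{proof}
Harmonic functions have this property by \eqref{eq:green}. Conversely, Proposition \ref{prop:key} with $\ell_j=\mu_{r_j}$ gives $m_xf=f(x)$ on $[0,r_1]$ for all $x$. Choose a smooth function $k$ with compact support in $(0,r_1)$ and $\int k\theta=1$. Then $f(x)=\int_Xk(d(x,y))f(y)\,dy$. The distance function is smooth off the diagonal, so $f$ is smooth. Now \eqref{eq:green} shows that $J(m_x\Delta f)=0$ on $[0,r_1]$, and therefore $\Delta f(x)=m_x\Delta f(0)=0$.
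\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:key} is local. The conclusion at $x$ uses $f$ only on $B_{r_1+r_2}(x)$, the first condition only at points of $B_{r_2}(x)$, and the second only at points of $B_{r_1}(x)$. Since $\ell_2$ is arbitrary, the proposition also covers mixed problems, such as spheres of one radius together with balls of another.
\end{rem}

\end{document}
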